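\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,array}

\newcommand{\cf}[1]{\genfrac{}{}{0pt}{}{}{#1}}
\newcommand{\K}{\mathop{\mathbf K}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{A folded continued fraction for Euler's constant}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kh.~and T.~Hessami Pilehrood found a continued fraction for Euler's constant $\gamma$ whose
elements follow a general pattern. These elements grow factorially, and the error of the $n$th
convergent is of order $e^{-4\sqrt n}$. We give a continued fraction for $\gamma$ with explicit
integer elements of sizes $O(n^6)$ and $O(n^3)$, as in Ap\'ery's fraction for $\zeta(3)$, and with
error at most $\exp(-cn/\log^2n)$. The elements are values of polynomials, arranged in blocks that are
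repeatedly folded. The exponent $1$ of $n$ is best possible for elements of polynomial size.
By contraction we obtain continued fractions for $\gamma$ that converge geometrically, or even
factorially, and whose $n$th elements can be computed in time polynomial in $\log n$.
\end{abstract}

\maketitle

\section{Introduction}

Ap\'ery's proof \cite{ap} of the irrationality of $\zeta(3)$ comes with the expansion
$$
\zeta(3)=\frac{6}{5}\cf{-}\frac{1}{117}\cf{-}\frac{64}{535}\cf{-}\ldots\cf{-}
\frac{n^6}{34n^3+51n^2+27n+5}\cf{-}\ldots .
$$
Its elements are integers of polynomial size, each of them can be written down directly from its
index, and its convergents approach the limit geometrically. No expansion with these three
properties is known for Euler's constant
$$
\gamma=\lim_{n\to\infty}(H_n-\log n)=0.5772156\ldots,\qquad H_n=\sum_{j=1}^n\frac1j .
$$
The difficulty is to have them together. Any rate of convergence can be reached by skipping
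convergents, at the cost of large elements. The binary digits of $\gamma$ give bounded elements and
geometric convergence, but no pattern.

Approximations to $\gamma$ generated by linear recurrences with polynomial coefficients begin with the
work of Aptekarev and his collaborators \cite{apt}, where the recurrence has order three and the
error is of order $e^{-2\sqrt{2n}}$. Rivoal \cite{ri} reached $\exp(-(9/2+o(1))n^{2/3})$ with another
third-order recurrence. Kh.~and T.~Hessami Pilehrood \cite{hp} used the second-order inhomogeneous
recurrence
$$
Y_{n+2}-2(n+2)Y_{n+1}+(n+1)^2Y_n=-\frac{n}{n+2}
$$
and its homogeneous part to obtain approximations with error $(2\pi+o(1))e^{-4\sqrt n}$. From these
they derived the expansion
\begin{equation}\label{hpcf}
\gamma=\frac12\cf{-}\frac14\cf{-}\frac5{16}\cf{+}\frac{36}{59}\cf{-}\frac{15740}{404}\cf{+}\ldots,
\end{equation}
whose elements are built from solutions of linear recurrences and grow faster than $n!$.
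In \cite{hp2} they found, for each integer $\ell\ge2$, P-recursive approximations with error at most
$\exp(-c_\ell n^{1-1/\ell})$, $c_\ell>0$. Further recurrences are due to Van Assche and Wolfs \cite{vw}
and to Kalisch et al.\ \cite{ka}. As far as we know, no recurrence with polynomial coefficients has been
shown to give a rate better than $\exp(-n^\theta)$ with a fixed $\theta<1$.

Continued fractions can also be obtained from series by Euler's transformation. Vacca's series
$\gamma=\sum_{n\ge1}(-1)^n\lfloor\log_2n\rfloor/n$ gives small elements arranged in blocks
(compare \cite{pe}), but the error is then of order $(\log n)/n$. Geometrically convergent rational series or
sequences for $\gamma$ were found by Gosper \cite{go}, Adell and Lekuona \cite{al} and Burnol \cite{bu}.
Their terms involve sums of growing length, and the transformation gives no polynomial
bound for the elements.

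In this paper we construct the continued fraction
\begin{equation}\label{main}
\gamma=1+\K_{n=1}^{\infty}\frac{a_n}{b_n}
=1+\frac25\cf{-}\frac{10}{1}\cf{-}\frac11\cf{+}\frac11\cf{-}\frac{10}{5}\cf{-}\frac27\cf{+}
\frac{512}{18}\cf{-}\frac{3456}{292}\cf{-}\ldots
\end{equation}
with integer elements $a_n=O(n^6)$ and $b_n=O(n^3)$. They are given by polynomial formulae in blocks,
and $a_n,b_n$ can be computed in time polynomial in $\log n$. We prove (Theorem~\ref{t1}) that the convergents satisfy
$$
0<\frac{p_n}{q_n}-\gamma<\exp\Bigl(-\frac{n}{125\log^2n}\Bigr)\qquad\text{for all large } n .
$$
Compared with (\ref{hpcf}), the elements drop from factorial to polynomial size, and the exponent of $n$
rises from $1/2$ to $1$, which is optimal (Corollary~\ref{c1}). The rate exceeds $\exp(-n^\theta)$ for every
$\theta<1$, although $p_n$ and $q_n$ come from a homogeneous recurrence of order two. If the elements are
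allowed $O(\log^3n)$ digits, we obtain geometric convergence with the same bound on the computing time
(Theorem~\ref{t2}).

The pattern in (\ref{main}) is a folding pattern, and so it is of a different kind from that in
(\ref{hpcf}). For elements of the latter kind, we show in Section~\ref{s6} that any exponent $\theta<1$ can be
reached, as a simple consequence of \cite{hp2}. We do not obtain geometric convergence with
elements of polynomial size. Our gain is asymptotic, and it has no bearing on the irrationality of $\gamma$.

The starting point is Sweeney's method \cite{sw}, which gives $M$ binary digits of $\gamma$ by a sum of
$O(M)$ terms whose consecutive ratios are small fractions. These sums cannot simply be written one after
another, because their partial sums are exponentially large. We therefore precede each new sum by a
reversed copy of the whole fraction built so far. This applies to all the new partial sums a M\"obius map
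that brings them close to $\gamma$ and disturbs the last one only to second order.

Reversal of a continued fraction is the subject of the classical folding lemma \cite{mf,ps}, of which our
Proposition~\ref{p1} is a variant. The resulting iteration of parabolic maps resembles the one behind
Shimizu's lemma \cite{sh}. Related ideas are the reduction of an error by reusing a word and its inverse
\cite{gr}, and approximate computation by products of $2\times2$ matrices \cite{biz}.

\section{Folding a continued fraction}\label{s2}

The numerators and denominators of $b_0+\K(a_n/b_n)$ are defined by
\begin{equation}\label{rec}
p_n=b_np_{n-1}+a_np_{n-2},\qquad q_n=b_nq_{n-1}+a_nq_{n-2},\qquad n\ge1,
\end{equation}
with $p_{-1}=1$, $q_{-1}=0$, $p_0=b_0$, $q_0=1$. We regard the convergents $f_n=p_n/q_n$ as points of
${\mathbb R}\cup\{\infty\}$, so that $f_{-1}=\infty$. We use the cross-ratio
$$
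\langle z_0,z_1,z_2,z_3\rangle=-\frac{(z_3-z_2)(z_1-z_0)}{(z_3-z_1)(z_2-z_0)}.
$$
It is unchanged by M\"obius maps and by reversing the order of the four points. If $z_0,z_1,z_2$ are
distinct, its value determines $z_3$. The \emph{cross-ratios of a sequence} are those of its consecutive quadruples.

\begin{lemma}\label{l1}
Suppose that $a_nb_n\ne0$ for all $n\ge1$. Then any three consecutive convergents are distinct, and
$$
\langle f_{n-3},f_{n-2},f_{n-1},f_n\rangle=c_n:=\frac{a_n}{b_{n-1}b_n},\qquad n\ge2.
$$
\end{lemma}

\begin{proof}
Put $[i,j]=p_iq_j-p_jq_i$. By (\ref{rec}), for $n\ge1$,
$$
[n,n-1]=-a_n[n-1,n-2],\qquad [n,n-2]=b_n[n-1,n-2].
$$
Since $[0,-1]=-1$, none of these numbers vanishes. The cross-ratio equals
$$
-\frac{[n,n-1]\,[n-2,n-3]}{[n,n-2]\,[n-1,n-3]}=\frac{a_n}{b_nb_{n-1}}.\qedhere
$$
\end{proof}

Thus a sequence that starts with three consecutive convergents, and whose cross-ratios are the
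corresponding numbers $c_n$, consists of the subsequent convergents.

For real $x$ and $\rho\ne0$, define the M\"obius map $T_{x,\rho}$ by
$$
\frac1{T_{x,\rho}(t)-x}=\frac1{t-x}+\frac1\rho,\qquad\text{that is,}\qquad
T_{x,\rho}(t)=x+\frac{\rho(t-x)}{\rho+t-x}.
$$
If $\tau$ is a M\"obius map with $\tau(x)\ne\infty$, then $1/(\tau(t)-\tau(x))$ differs from
$1/(\tau'(x)(t-x))$ by a constant. Hence
\begin{equation}\label{conj}
\tau\, T_{x,\rho}\,\tau^{-1}=T_{\tau(x),\,\tau'(x)\rho}.
\end{equation}
We write $\overleftarrow W$ for the word $W$ read backwards.

\begin{proposition}\label{p1}
Suppose that $a_nb_n\ne0$ for all $n\ge1$. Let $L\ge2$, $b_L=1$, $W=(b_1,a_2,b_2,\ldots,a_L,b_L)$, and let
$$
(b_1,a_2,b_2,\ldots,a_{2L+1},b_{2L+1})=(W,-1,1,1,\overleftarrow W).
$$
Suppose that $f_{L-2},f_{L-1},f_L$ are the images of $x+\rho/2,\ x+\rho,\ x$ under a M\"obius map $\tau$,
and put $\sigma=\tau T_{x,\rho}\tau^{-1}$. Then
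$$
f_{L+j}=\sigma(f_{L-j}),\qquad j=0,1,\ldots,L+1.
$$
\end{proposition}

\begin{proof}
We have $\sigma(f_L)=f_L$. Consider the sequence
$$
f_{L-2},\ f_{L-1},\ f_L,\ \sigma(f_{L-1}),\ \sigma(f_{L-2}),\ \ldots,\ \sigma(f_{-1}).
$$
The map $t\mapsto\rho/(\tau^{-1}(t)-x)$ takes its first five points to $2,1,\infty,2,3$. So its first two
cross-ratios are $\langle2,1,\infty,2\rangle=-1$ and $\langle1,\infty,2,3\rangle=1$. By invariance and
Lemma~\ref{l1}, the remaining ones are $c_L,c_{L-1},\ldots,c_2$. The hypothesis on the elements, with
$b_L=1$, shows that this list is exactly $c_{L+1},\ldots,c_{2L+1}$.
\end{proof}

\section{A second-order homogeneous linear recurrence for Euler's constant}\label{s3}

For $m\ge1$ put
$$
M_m=\Bigl\lceil\frac{2^{m+2}}{\sqrt{m+1}}\Bigr\rceil,\qquad k_m=\lceil\log_2M_m\rceil,\qquad
N_m=2^{k_m},\qquad h_m=M_{m+1}-M_m+3 .
$$
The sequence $M_m$ begins $6,10,16,29,53$. Before rounding, the ratio of two consecutive terms lies between
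$1.6$ and $2$. It follows that
\begin{equation}\label{par}
M_m+2\le M_{m+1}\le2M_m,\qquad 3\le k_m\le k_{m+1}\le k_m+1 .
\end{equation}

Fix $m$ and omit it from $M,k,N,h$. Let $J=4N+M+h-1$, let $w_1=18$, and let
$(u_2,w_2),\ldots,(u_J,w_J)$ be the following pairs, in the order listed:
\begin{equation}\label{pairs}
\begin{array}{ll}
\bigl(jN^2,\ (j+1)(j+2)^2\bigr),\qquad& j=3,5,\ldots,4N-3;\\[2pt]
(1-4N,\ 16N);&\\[2pt]
\bigl((j+1)(j+2)^2,\ jN^2\bigr),& j=4N-2,4N-4,\ldots,2;\\[2pt]
(2k,\ N^2);&\\[2pt]
(j,\ 2j+2),& j=1,2,\ldots,M-2;\\[2pt]
(1-M,\ 2M);&\\[2pt]
(2,\ 1),& \text{repeated $h-1$ times};\\[2pt]
(2,\ -1).&
\end{array}
\end{equation}
Define the block
$$
V_m=\bigl(-2,\ N-1,\ N^3,\ 18,\ -u_2w_1,\ u_2+w_2,\ \ldots,\ -u_Jw_{J-1},\ u_J+w_J\bigr)
$$
and the words
\begin{equation}\label{words}
W_0=(5,-10,1),\qquad W_{m+1}=(W_m,-1,1,1,\overleftarrow{W_m},V_{m+1}).
\end{equation}
Each word begins with the previous one. We define the elements of (\ref{main}) by
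\begin{equation}\label{elements}
b_0=1,\qquad a_1=2,\qquad (b_1,a_2,b_2,a_3,b_3,\ldots)=\lim_{m\to\infty}W_m .
\end{equation}
From now until the end of Section~\ref{s5}, the symbols $p_n,q_n,f_n$ refer to these elements.
The word $W_m$ ends with $b_{L_m}=1$, where
\begin{equation}\label{length}
L_0=2,\qquad L_m=2L_{m-1}+4N_m+M_{m+1}+4 .
\end{equation}
In particular, $L_m\ge2^{m+1}$.

\begin{lemma}\label{l2}
The numbers $a_n$ are non-zero integers and the numbers $b_n$ are positive integers. We have $a_n=O(n^6)$ and
$b_n=O(n^3)$, and both can be computed from $n$ in time polynomial in $\log n$.
\end{lemma}

\begin{proof}
Every pair in (\ref{pairs}) satisfies $u_iw_i\ne0$, $u_i+w_i>0$ and $|u_i|,|w_i|\le(4N)^3$.
If $L_m<n\le L_{m+1}$, then $a_n,b_n$ are entries of $W_{m+1}$, and $N_j\le2^{m+3}<4n$ for $j\le m+1$.
This proves the assertions on signs and sizes.

The number $M_j$ is the least positive integer $M$ with $(j+1)M^2\ge4^{j+2}$. So all the parameters with
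$j\le\log_2n+1$ can be computed in time polynomial in $\log n$. Let $L_m<n\le L_{m+1}$. By (\ref{words}),
$$
\begin{aligned}
b_n&=b_{2L_m+2-n}&&\text{if } L_m+2\le n\le2L_m+1,\\
a_n&=a_{2L_m+3-n}&&\text{if } L_m+3\le n\le2L_m+1.
\end{aligned}
$$
In all other cases the element is $\pm1$ or is read off from $V_{m+1}$ by (\ref{pairs}). Each reflection
lowers $m$, so at most $\log_2n$ reflections are needed.
\end{proof}

We now describe the finite sum that the block $V_m$ encodes. For $m\ge1$ put
$$
\eps_m=\frac{k}{M2^M},\qquad \rho_m=2^h\eps_m,\qquad
x_m=\sum_{j=1}^{4N}\frac{(-1)^{j-1}N^j}{j\cdot j!}-\sum_{j=1}^{M}\frac{k}{j2^j},
$$
and put $\eps_0=1/32$, $\rho_0=4/5$, $x_0=3/5$. For $m\ge1$, let $t_0,t_1,\ldots,t_J$ be the numbers
\begin{equation}\label{terms}
\begin{gathered}
\frac{N^j}{j\cdot j!}\quad(j=1,3,\ldots,4N-1);\qquad
-\frac{N^j}{j\cdot j!}\quad(j=4N,4N-2,\ldots,2);\\
-\frac{k}{j2^j}\quad(j=1,2,\ldots,M-1);\qquad
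\eps_m,\ 2\eps_m,\ \ldots,\ 2^{h-1}\eps_m,\ -2^h\eps_m,
\end{gathered}
\end{equation}
in this order, and let $g^{(m)}_i=t_0+\cdots+t_i$. Comparing (\ref{pairs}) with (\ref{terms}), we find
\begin{equation}\label{ratios}
t_0=N,\qquad t_1=\frac{N^3}{18},\qquad \frac{t_i}{t_{i-1}}=\frac{u_i}{w_i}\quad(2\le i\le J).
\end{equation}
The partial sums $g^{(m)}_i$ first increase from $N$, then decrease to $x_m+\eps_m$, and then take the values
\begin{equation}\label{tail}
x_m+2\eps_m,\ \ x_m+4\eps_m,\ \ \ldots,\ \ x_m+\rho_m/2,\ \ x_m+\rho_m,\ \ x_m .
\end{equation}
Finally, define M\"obius maps by
\begin{equation}\label{sigma}
\sigma_0=T_{x_0,\rho_0},\qquad \sigma_{m+1}=\sigma_m\,T_{x_{m+1},\rho_{m+1}}\,\sigma_m^{-1}.
\end{equation}

\begin{lemma}\label{l3}
For each $m\ge0$, the convergents $f_n$ with $L_m<n\le L_{m+1}$ are, in order, the images under $\sigma_m$ of
$$
f_{L_m-1},\ \ldots,\ f_1,\ f_0,\ \infty,\ g^{(m+1)}_0,\ g^{(m+1)}_1,\ \ldots,\ g^{(m+1)}_J ,
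$$
where $J$ is formed with the parameters of index $m+1$.
\end{lemma}

\begin{proof}
We use induction on $m$, and write $L=L_m$, $N=N_{m+1}$, $g_i=g_i^{(m+1)}$.
The points $f_{L-2},f_{L-1},f_L$ are the images of $x_m+\rho_m/2,\ x_m+\rho_m,\ x_m$ under a map $\tau$.
For $m=0$ we take the identity, because $f_0=1$, $f_1=7/5$, $f_2=3/5$. For $m\ge1$ we take
$\tau=\sigma_{m-1}$, by the induction hypothesis and (\ref{tail}).
Proposition~\ref{p1} now gives the assertion for $n\le2L+1$. In particular,
$f_{2L-1},f_{2L},f_{2L+1}$ are the images of $7/5,\ 1,\ \infty$ under $\sigma_m$.

The cross-ratios of the sequence $7/5,\ 1,\ \infty,\ g_0,\ \ldots,\ g_J$ are
$$
-\frac{2}{5(t_0-1)},\qquad\frac{t_1}{t_0-1},\qquad-\frac{t_2}{t_1+t_2},\qquad
-\frac{t_it_{i-2}}{(t_i+t_{i-1})(t_{i-1}+t_{i-2})}\quad(3\le i\le J).
$$
By (\ref{ratios}) they are equal to
$$
\frac{-2}{5(N-1)},\qquad\frac{N^3}{18(N-1)},\qquad\frac{-u_2w_1}{18(u_2+w_2)},\qquad
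\frac{-u_iw_{i-1}}{(u_{i-1}+w_{i-1})(u_i+w_i)}\quad(3\le i\le J).
$$
Since $b_{2L+1}=b_1=5$, the definition of $V_{m+1}$ shows that these are the numbers
$c_{2L+2},\ldots,c_{L_{m+1}}$. The rest of the assertion follows from Lemma~\ref{l1}.
\end{proof}

\section{Rate of convergence}\label{s4}

We first estimate the finite sums $x_m$, and then the effect of the maps $\sigma_m$ on them.

\begin{lemma}\label{l4}
For each $m\ge0$,
\begin{equation}\label{cond}
\frac23\,\eps_m\le x_m-\gamma\le\eps_m,\qquad \eps_{m+1}\le\frac{\eps_m}3,\qquad
\rho_m\eps_{m+1}\ge4\eps_m^2 .
\end{equation}
Moreover, $g^{(m)}_i\ge x_m$ for all $m\ge1$ and all $i$.
\end{lemma}

\begin{proof}
For $m=0$ the inequalities follow from $x_0-\gamma=0.0227\ldots$ and $\eps_1=1/128$. Let $m\ge1$.
We use the identity \cite[5.1.11]{as}
$$
\sum_{j=1}^\infty\frac{(-1)^{j-1}N^j}{j\cdot j!}=\gamma+\log N+E_1(N),\qquad
E_1(N)=\int_N^\infty\frac{e^{-t}}t\,dt,
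$$
together with $\log N=\sum_{j\ge1}k/(j2^j)$. They give
$$
x_m-\gamma=E_1(N)-R+\eps_m\sum_{i=1}^\infty\frac{M}{(M+i)2^i},
$$
where $R$ is the tail of the alternating series after $4N$ terms. We have $0<E_1(N)<e^{-N}/N$ and
$$
0<R<\frac{N^{4N}}{4N\,(4N)!}\le\frac{(e/4)^{4N}}{4N}<\frac{e^{-N}}N .
$$
Since $N\ge M\ge6$ and $k\ge3$, it follows that
$$
\frac{|E_1(N)-R|}{\eps_m}<\frac{(2/e)^M}{k}<\min\Bigl(\frac1{12},\frac1{M+1}\Bigr).
$$
The sum over $i$ is at most $M/(M+1)$. By Jensen's inequality and $\sum_{i\ge1} i2^{-i}=2$, it is at least
$M/(M+2)\ge3/4$. This proves the bounds for $x_m-\gamma$. Next, by (\ref{par}),
$$
3\le\frac{\eps_m}{\eps_{m+1}}=\frac{k_m}{k_{m+1}}\cdot\frac{M_{m+1}}{M_m}\cdot2^{M_{m+1}-M_m}\le2^{h_m-2},
$$
which proves the other two inequalities in (\ref{cond}). The last assertion follows from the description of the
partial sums in Section~\ref{s3}, because $g^{(m)}_0=N>x_m$.
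\end{proof}

\begin{lemma}\label{l5}
For each $m\ge0$ we have
$$
0<f_n-\gamma\le3\rho_m\quad\text{for}\quad L_m<n\le L_{m+1},\qquad\text{and}\qquad
f_{2L_m+1}-\gamma>\rho_m .
$$
\end{lemma}

\begin{proof}
Put $y_m=f_{L_m}$. We prove the following statements by induction on $m$:
\begin{itemize}
\item[(i)] $\gamma+\eps_m/3\le y_m\le x_m$;
\item[(ii)] $\sigma_m=T_{y_m,r_m}$ for some $r_m$ with $\rho_m\le r_m\le2\rho_m$;
\item[(iii)] $f_n\in[y_m,+\infty]$ for $-1\le n\le L_m$.
\end{itemize}
They hold for $m=0$, with $y_0=x_0$ and $r_0=\rho_0$. Assume them for some $m$, and put $d=y_m-x_{m+1}$.
By (i), (ii) and (\ref{cond}),
$$
0\le d\le\eps_m,\qquad \frac d{r_m}\le\frac{\eps_m}{\rho_m}\le\frac{\eps_{m+1}}{4\eps_m}\le\frac1{12}.
$$
So the pole $y_m-r_m$ of $\sigma_m$ lies to the left of $x_{m+1}$, and $\sigma_m$ is increasing on
$[x_{m+1},+\infty]$. By Lemma~\ref{l3},
$$
y_{m+1}=\sigma_m(x_{m+1})=x_{m+1}-\frac{d^2}{r_m-d}.
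$$
Here
$$
0\le\frac{d^2}{r_m-d}\le\frac{12}{11}\cdot\frac{\eps_m^2}{\rho_m}\le\frac3{11}\,\eps_{m+1},
$$
and (i) for $m+1$ follows from (\ref{cond}). By (\ref{conj}) and (\ref{sigma}), statement (ii) holds for $m+1$ with
$$
r_{m+1}=\sigma_m'(x_{m+1})\,\rho_{m+1}=(1-d/r_m)^{-2}\rho_{m+1}.
$$
By (iii), Lemma~\ref{l4} and $d\ge0$, all the points listed in Lemma~\ref{l3} lie in $[x_{m+1},+\infty]$.
Since $\sigma_m(\infty)=y_m+r_m$, we get
\begin{equation}\label{interval}
y_{m+1}\le f_n\le y_m+r_m\qquad\text{for}\quad L_m<n\le L_{m+1}.
\end{equation}
Together with $y_{m+1}\le x_{m+1}\le y_m$, this proves (iii) for $m+1$ and completes the induction.

Now (\ref{interval}) gives $0<f_n-\gamma\le\eps_m+2\rho_m\le3\rho_m$. Finally,
$f_{2L_m+1}=\sigma_m(\infty)=y_m+r_m>\gamma+\rho_m$.
\end{proof}

\begin{theorem}\label{t1}
Let $a_n,b_n$ be defined by {\rm(\ref{pairs})--(\ref{elements})}. They are non-zero integers with
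$a_n=O(n^6)$ and $0<b_n=O(n^3)$, and they can be computed in time polynomial in $\log n$. We have
$$
\gamma=1+\K_{n=1}^\infty\frac{a_n}{b_n}.
$$
All the convergents $p_n/q_n$, $n\ge0$, are finite and greater than $\gamma$, and
$$
\frac{p_n}{q_n}-\gamma<\exp\Bigl(-\frac n{125\log^2n}\Bigr)
$$
for all sufficiently large $n$. For infinitely many $n$ the error exceeds $\exp\bigl(-n/(50\log^2n)\bigr)$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{l2} and~\ref{l5}, it remains to compare $\rho_m$ with $L_m$. As $m\to\infty$,
$$
\begin{aligned}
\log_2\frac1{\rho_m}&=2M_m-M_{m+1}+O(m)\\
&=2^{m+3}\Bigl(\frac1{\sqrt{m+1}}-\frac1{\sqrt{m+2}}\Bigr)+O(m)\sim\frac{2^{m+2}}{m^{3/2}} .
\end{aligned}
$$
From (\ref{par}), (\ref{length}) and $M_m\le N_m\le2M_m-2$ we get $5M_m\le L_m-2L_{m-1}\le10M_m$.
Since $\sum_{j\le m}2^{-j}M_j\sim8\sqrt m$, this gives
$$
(40+o(1))\,2^m\sqrt m\le L_m\le(80+o(1))\,2^m\sqrt m .
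$$
If $L_m<n\le L_{m+1}$, then $m\sim\log_2n$ and $n\le(160+o(1))2^m\sqrt m$. Hence
$$
\log\frac1{\rho_m}\ge\Bigl(\frac{\log^32}{40}+o(1)\Bigr)\frac n{\log^2n},
$$
and $(\log^32)/40=0.00832\ldots>1/125$. For $n=2L_m+1$ we have $n\ge(80+o(1))2^m\sqrt m$. This gives the
opposite inequality with the constant $(\log^32)/20<1/50$.
\end{proof}

\begin{corollary}\label{c1}
The error of the $n$th convergent of {\rm(\ref{main})} is $O(\exp(-n^\theta))$ for every $\theta<1$.
No continued fraction with integer elements of polynomial size and non-zero partial numerators
has this property for any $\theta>1$.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem~\ref{t1}. Consider any continued fraction with integer elements
and non-zero partial numerators, and suppose that its elements up to index $n$ are at most $C$ in absolute value.
By (\ref{rec}), its denominators up to index $n$ are at most $(2C)^n$ in absolute value. Its convergents of
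indices $n-1$ and $n$ are distinct, so they differ by at least $(2C)^{-2n}$. One of them therefore has error at least
\begin{equation}\label{lower}
\tfrac12(2C)^{-2n}.
\end{equation}
For $C=n^{O(1)}$ this is $\exp(-O(n\log n))$.
\end{proof}

\section{A geometrically convergent continued fraction}\label{s5}

Only a power of $\log n$ separates Theorem~\ref{t1} from geometric convergence. We can remove it by
merging short runs of elements. In the next theorem, $s=0$ gives geometric convergence and $s=1$ gives an error below $1/n!$.

\begin{theorem}\label{t2}
For each integer $s\ge0$ there is an expansion
$$
\gamma=1+\K_{n=1}^\infty\frac{a_n^*}{b_n^*}
$$
with integer elements and $a_n^*\ne0$, such that $a_n^*,b_n^*$ have $O(\log^{s+3}n)$ digits, can be computed in
time polynomial in $\log n$, and the convergents satisfy
$$
0<\frac{p_n^*}{q_n^*}-\gamma<\exp(-n\log^sn)
$$
for all sufficiently large $n$.
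\end{theorem}

\begin{proof}
For $n\ge0$ put
$$
\nu_n=100\sum_{i=1}^n\lceil\log_2(i+1)\rceil^{s+2},
$$
so that $\nu_n\sim100\,n(\log_2n)^{s+2}$. For even $n$ let $l_n=\nu_n$. For odd $n$ let $l_n$ be the least of
$\nu_n,\nu_n+1,\nu_n+2$ for which $f_{l_n}$ differs from both $f_{\nu_{n-1}}$ and $f_{\nu_{n+1}}$.
This is possible because three consecutive convergents are distinct. Put $l_{-1}=-1$. Then
$f_{l_n}\ne f_{l_{n-1}}$ for all $n\ge0$.

Write $z_j=(p_j,q_j)$. For $i<j$, the recurrence (\ref{rec}) expresses $z_j$ as an integer combination of the
linearly independent vectors $z_i,z_{i-1}$, using only the elements with indices in $(i,j]$.
The coefficient of $z_{i-1}$ vanishes exactly when $f_j=f_i$. For $n\ge2$ take $i=l_{n-2}$ and write
$$
z_{l_{n-1}}=\alpha z_i+\beta z_{i-1},\qquad z_{l_n}=\alpha'z_i+\beta'z_{i-1}.
$$
With $\lambda_n=\beta$, $\mu_n=\beta'$ and $\kappa_n=\alpha'\beta-\alpha\beta'$, we have
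\begin{equation}\label{contr}
\lambda_nz_{l_n}=\mu_nz_{l_{n-1}}+\kappa_nz_{l_{n-2}}.
\end{equation}
Here $\lambda_n\ne0$ because $f_{l_{n-1}}\ne f_{l_{n-2}}$, and $\kappa_n\ne0$ because $f_{l_n}\ne f_{l_{n-1}}$.
For $n=1$, relation (\ref{contr}) holds with $\lambda_1=1$ and integers $\mu_1$ and $\kappa_1\ne0$.
Put $\lambda_0=1$ and
$$
a_n^*=\lambda_{n-1}\kappa_n,\qquad b_n^*=\mu_n .
$$
By (\ref{contr}) and induction, $(p_n^*,q_n^*)=\lambda_1\cdots\lambda_nz_{l_n}$. Hence $p_n^*/q_n^*=f_{l_n}$.
The error bound follows from Theorem~\ref{t1}, since
$$
\frac{l_n}{125\log^2l_n}\sim\frac{4\,n\log^sn}{5(\log2)^{s+2}}\qquad\text{and}\qquad 5(\log2)^{s+2}<4 .
$$

The number $\nu_n$ is computed by collecting the summands into $O(\log n)$ groups of equal terms.
The choice of $l_{n-3},\ldots,l_n$ and the values of $a_n^*,b_n^*$ depend only on $O(\log^{s+2}n)$ consecutive
elements of (\ref{main}), each with $O(\log n)$ digits. Lemma~\ref{l2} now gives the stated bounds on size and time.
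\end{proof}

By (\ref{lower}), elements with $O(\log^An)$ digits cannot give an error that is eventually smaller than
$\exp(-n\log^{A+1}n)$. So no rate faster than all those in Theorem~\ref{t2} is possible with elements computable
in time polynomial in $\log n$.

We do not know whether geometric convergence can be combined with explicit elements of polynomial size.
No other choice of parameters satisfying (\ref{cond}) achieves it. Indeed, the last inequality in
(\ref{cond}) gives $\log(1/\rho_m)\le2\log(1/\eps_m)-\log(1/\eps_{m+1})$. By telescoping, the partial sums of
$\sum_m2^{-m}\log(1/\rho_m)$ are bounded above. On the other hand, geometric convergence would keep the terms of
this series above a positive constant for large $m$, by Lemma~\ref{l5} and $L_m\ge2^m$.

\section{Continued fractions with P-recursive elements}\label{s6}

The elements of (\ref{hpcf}) are P-recursive, that is, they satisfy linear recurrences with polynomial
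coefficients. For comparison, we record what the following result gives in that class.

\medskip

\noindent{\bf Theorem A} (\cite[Theorem 1 and Corollary 2]{hp2}).
{\it For an integer $\ell\ge2$, let
$$
Q_{n,\ell}=\sum_{j=0}^n\binom nj^{\ell}j!,\qquad
P_{n,\ell}=\sum_{j=0}^n\binom nj^{\ell}j!\,\bigl(\ell H_{n-j}-(\ell-1)H_j\bigr).
$$
As $n\to\infty$, we have $\log(Q_{n,\ell}/n!)\sim\ell n^{1-1/\ell}$ and
$$
\Bigl|\gamma-\frac{P_{n,\ell}}{Q_{n,\ell}}\Bigr|<
\exp\Bigl(-\ell\bigl(1-\cos(2\pi/\ell)\bigr)n^{1-1/\ell}(1+o(1))\Bigr).
$$}

\begin{proposition}\label{p2}
For every $\theta<1$, Euler's constant has a continued fraction whose elements are P-recursive sequences of
positive integers and whose $n$th convergent has error $O(\exp(-n^\theta))$.
\end{proposition}

\begin{proof}
Choose $\ell\ge3$ with $1-1/(\ell-1)>\theta$, and put
$$
R_n=\frac{Q_{n,\ell-1}}{n!}=\sum_{j=0}^n\frac1{j!}\binom nj^{\ell-2},\qquad
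\phi_n=\frac{P_{n,\ell}}{Q_{n,\ell}}+\frac{(-1)^n}{R_n}.
$$
The term $j=1$ shows that $R_{n+1}\ge R_n+1$, so $1/R_n-1/R_{n+2}\ge R_{n+2}^{-2}$. By Theorem~A, the errors of
$P_{j,\ell}/Q_{j,\ell}$ for $j=n,n+2$ are $o(R_{n+2}^{-2})$. Hence, for large $n$, the numbers $\phi_n$ of even index
decrease to $\gamma$ and those of odd index increase to $\gamma$. Also $\phi_n-\gamma=O(\exp(-n^\theta))$.
Take a large odd $n_0$, and put $F_0=0$ and $F_n=\phi_{n+n_0}$ for $n\ge1$. Then
\begin{equation}\label{order}
F_0<F_2<F_4<\cdots<\gamma<\cdots<F_3<F_1 .
\end{equation}

The integer sequences $n!P_{n,\ell}$, $Q_{n,\ell}$ and $Q_{n,\ell-1}$ are P-recursive, as sums of holonomic terms
\cite{ze}. P-recursive sequences are closed under sums, products, shifts and changes of finitely many terms.
So $F_n=A_n/B_n$ with P-recursive integer sequences $A_n$ and $B_n>0$, where $A_0=0$ and $B_0=1$.
Put $A_{-1}=1$, $B_{-1}=0$, and
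$$
\Delta_n=|A_nB_{n-1}-A_{n-1}B_n|,\qquad \Theta_n=|A_nB_{n-2}-A_{n-2}B_n| .
$$
By (\ref{order}), the expressions under the absolute value signs are non-zero and alternate in sign.
So $\Delta_n$ and $\Theta_n$ are P-recursive sequences of positive integers. Again by (\ref{order}), the cross-ratios of
$\infty,F_0,F_1,\ldots$ are positive, and hence equal to $\Delta_n\Delta_{n-2}/(\Theta_{n-1}\Theta_n)$, $n\ge2$.
Since $\Theta_1=B_1$, Lemma~\ref{l1} shows that the $F_n$ are the convergents of
$$
\frac{A_1}{\Theta_1}\cf{+}\frac{\Delta_2\Delta_0}{\Theta_2}\cf{+}\frac{\Delta_3\Delta_1}{\Theta_3}\cf{+}\ldots .\qedhere
$$
\end{proof}

\end{document}
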